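# A continuum of tachyon vacuum solutions in the Schnabl gauge

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the Schnabl gauge does not isolate the tachyon vacuum. Using an $sl(2)$ extension of the $KBc$ algebra, we construct an infinite-dimensional family of real, twist even, universal solutions passing through Schnabl's solution. All of them obey the gauge condition and the full equations of motion, and have exactly the energy and the Ellwood invariant of the tachyon vacuum. These tests therefore cannot identify the limit of the level truncated solution. We also find a simpler flat direction, solve for it to all orders in its parameter, and prove that it breaks the matter $K_1$ symmetry. With one fitted parameter, it reduces the discrepancy between the lowest coefficients of the level 24 numerical solution and the analytic ones by a factor of about six, and it approximately reproduces the largest violations of that symmetry. We do not prove that level truncation converges.

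## 1 Introduction

The tachyon vacuum of Witten's open bosonic string field theory [1] was obtained in closed form by Schnabl [2] in the gauge $\mathcal B_0\Psi=0$. In the notation of the $KBc$ algebra [3,4], his solution of $Q\Psi+\Psi^2=0$ is

$$
\Psi_{\rm S}=\sqrt\Omega\,X\sqrt\Omega,\qquad X=cBfc,\qquad f=\frac{K}{1-\Omega},\qquad \Omega=e^{-K}. \tag{1.1}
$$

It was conjectured in [2] that level truncation in the same gauge converges to this string field.

The conjecture was tested to level 10 in [5], and to level 24 by Arroyo and Kudrna [6]; see also [7]. In [6], the extrapolated energy $E$ and Ellwood invariant $E_0$ agree with the expected values $-1$ and $0$ to $0.05\%$ and $0.15\%$, and the equations lost in gauge fixing are well satisfied. The individual coefficients behave much worse. The coefficient of $c_{-1}|0\rangle$ is $0.347$ at level 24, while the analytic value is $0.457$. Linear identities obeyed by $\Psi_{\rm S}$ are also visibly violated. The authors favored the conjecture, but the origin of this difference remained open.

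The identification would be natural if $\Psi_{\rm S}$ were an isolated solution in its gauge. In this work we prove that it is not. Our results are the following.

1. There is a family of exact solutions in the Schnabl gauge, given in (2.10), which depends quadratically on arbitrarily many real parameters. Its members are real, twist even and universal, and they have $E=-1$ and $E_0=0$. They are related to $\Psi_{\rm S}$ by finite gauge transformations.
2. The tangent vectors of this family at $\Psi_{\rm S}$ are linearly independent in the Fock space. The set of tachyon vacua in the Schnabl gauge is thus infinite-dimensional.
3. There is a further flat direction (2.12), which is a solution to all orders as a formal power series. It violates an identity tested in [6], so that identity is not a consequence of the equations of motion and the gauge condition.

We then compare the last direction with the data of [6]. This comparison is quantitative evidence and not a proof. It involves no new level truncation computation.

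It has long been known that the Schnabl gauge has a residual freedom at the *perturbative* vacuum, namely the one-parameter family of pure gauge solutions [2,3,8]. In the Siegel gauge, the breakdown of gauge fixing and the zeros of Faddeev–Popov determinants were studied numerically in [9,10]. To our knowledge, no deformation of $\Psi_{\rm S}$ within its own gauge was known.

We use the extension of the $KBc$ algebra due to Mertes and Schnabl [11]. The geometric series that generates our solutions has the form familiar from marginal deformations [12,13] and from the Zeze map, as used in [14]. What is new is the existence of generators for which this series preserves the gauge, terminates, and acts nontrivially on the tachyon vacuum.

In section 2 we construct the solutions, and in section 3 we show that they are distinct. Section 4 treats the gauge invariant observables. Section 5 contains the comparison with level truncation, and section 6 a summary. Appendix A defines the infinite sums of wedge states, and appendix B derives the low level coefficients.

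## 2 Exact solutions in the Schnabl gauge

### 2.1 The extended algebra

We work in the sliver frame $z=\frac2\pi\arctan\xi$, with the ordering of [4], where the leftmost factor of a product has the largest ${\rm Re}\,z$. For a polynomial $p$, define identity-like string fields by the insertions

$$
K[p]=\int_{-i\infty}^{i\infty}\frac{dz}{2\pi i}\,p(z)T(z),\qquad B[p]=\int_{-i\infty}^{i\infty}\frac{dz}{2\pi i}\,p(z)b(z),
$$

where $T$ is the total energy-momentum tensor. Up to a shift of the origin, these are the fields of [11]. They satisfy

$$
\begin{aligned}
&[K[p],K[q]]=K[p'q-pq'],\qquad [K[p],B[q]]=B[p'q-pq'],\qquad \{B[p],B[q]\}=0,\\
&\{B[p],\partial^kc\}=p^{(k)}(0),\qquad [K[p],\partial^kc]=\partial^k(p\,\partial c-p'c)\big|_{z=0},\\
&QB[p]=K[p],\qquad Qc=c\partial c .
\end{aligned}\tag{2.1}
$$

Moving $\Omega^t$ to the right through $K[p]$ or $B[p]$ replaces $p(z)$ by $p(z+t)$.

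The integrals converge because correlators of $T$ and $b$ on the cylinder decay exponentially as $z\to\pm i\infty$. This remains true with the weight zero primary that defines the Ellwood invariant, which is the only midpoint insertion we use.

The solutions involve only the $sl(2)$ generators

$$
K=K[1],\quad D=K[z],\quad M=K[z^2],\qquad B=B[1],\quad B_D=B[z],\quad B_M=B[z^2].
$$

The commutator with $D$ measures scaling weight. The fields $K,B$ have weight $1$, the fields $M,B_M$ have weight $-1$, and $\partial^kc$ has weight $k-1$.

The contour of $\mathcal B_0=\oint\frac{dz}{2\pi i}\,z\,b(z)$ runs along the two edges of the state, so that

$$
\mathcal B_0\Phi=B[z+\tfrac12]\,\Phi-(-1)^{|\Phi|}\,\Phi\,B[z-\tfrac12].
$$

For an odd field $Y$ this gives

$$
\mathcal B_0\big(\sqrt\Omega\,Y\sqrt\Omega\big)=\sqrt\Omega\,\{B_D,Y\}\sqrt\Omega . \tag{2.2}
$$

The field $X$ in (1.1) therefore obeys

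$$
QX=-X\Omega X,\qquad \{B_D,X\}=0. \tag{2.3}
$$

Correlators are evaluated with the following Ward identity. Let $Z$ occupy the strip $x-\ell<{\rm Re}\,z<x$, and choose a polynomial $\nu$ with $\nu(z)-\nu(z-\ell)=p(z-x)$. The two edges of the strip are identified in the trace. Closing the contour gives

$$
{\rm Tr}\big[K[p]Z\big]=\langle\delta_\nu Z\rangle_\ell,\qquad {\rm Tr}\big[B[p]Z\big]=\langle b_\nu Z\rangle_\ell . \tag{2.4}
$$

Here $\ell$ is the circumference of the cylinder. The operators $\delta_\nu=\oint\frac{dz}{2\pi i}\nu T$ and $b_\nu=\oint\frac{dz}{2\pi i}\nu b$ act as derivations on the insertions in $Z$.

The field $f$ is an infinite sum of wedge states. In appendix A we define all correlators of products containing $f$, prove that they are finite, and show that (2.3) holds inside them. As for Schnabl's solution, star products are computed by gluing.

### 2.2 Deformations that preserve the gauge

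Let $\Xi$ be a polynomial in the generators, of ghost number $-2$, such that

$$
[B_D,\Xi]=0,\qquad [D,\Xi]=0. \tag{2.5}
$$

Set $R=Q\Xi$. Acting with $Q$ on the first condition gives $[D,\Xi]-\{B_D,R\}=0$, so

$$
QR=0,\qquad \{B_D,R\}=0. \tag{2.6}
$$

Now define, for the moment as a power series in $\Xi$,

$$
\Psi_\Xi=\sqrt\Omega\,X_\Xi\sqrt\Omega,\qquad X_\Xi=\sum_{n\ge0}(-1)^nX(RX)^n. \tag{2.7}
$$

Since $XR$ is even and $R$ is closed,

$$
Q\big[X(RX)^n\big]=-\sum_{m=0}^n(XR)^mX\,\Omega\,X(RX)^{n-m}.
$$

Summing over $n$ gives $QX_\Xi=-X_\Xi\Omega X_\Xi$, which is the full equation of motion. Every factor in (2.7) anticommutes with $B_D$, so $\mathcal B_0\Psi_\Xi=0$ by (2.2).

These solutions lie on a gauge orbit. Write $X_s=X_{s\Xi}$, so that $\partial_sX_s=-X_sRX_s$. The equation of motion implies

$$
Q(X_s\Xi X_s)=-X_s\Omega X_s\Xi X_s-X_sRX_s+X_s\Xi X_s\Omega X_s .
$$

Hence

$$
\partial_s\Psi_{s\Xi}=Q\Lambda_s+[\Psi_{s\Xi},\Lambda_s],\qquad \Lambda_s=\sqrt\Omega\,X_s\Xi X_s\sqrt\Omega . \tag{2.8}
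$$

The numerical solution is real and twist even, so we impose the same conditions. The two conjugations act as follows.

- Reality conjugation $\ddagger$ reverses products. It changes the sign of $D$ and $B_D$, fixes the other four generators, and sends $\partial^kc\to(-1)^k\partial^kc$.
- The twist $\S=(-1)^{L_0}$ reverses products with Grassmann signs. It acts in the same way on the six generators, and sends $\partial^kc\to(-1)^{k+1}\partial^kc$.

Suppose that $\Xi^\ddagger=-\Xi$ and $\Xi^\S=\Xi$. Then $R^\ddagger=R^\S=R$. Since $X^\ddagger=X$ and $X^\S=-X$, every term of (2.7) satisfies $\Psi^\ddagger=\Psi$ and $\Psi^\S=-\Psi$. These are the reality and twist conditions.

### 2.3 Solutions for which the series terminates

Let $\omega=BB_DB_M$. By (2.1), $\omega$ commutes with $K,D,M$, and its product with any of the three antighosts vanishes. It anticommutes with $\partial^kc$ for $k\ge3$. It also obeys $\omega^\ddagger=\omega$ and $\omega^\S=-\omega$. Define

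$$
\Xi_j=\omega\,\big(K^jM^{j+3}\,\partial^4c+\partial^4c\,M^{j+3}K^j\big),\qquad j=0,1,2,\dots \tag{2.9}
$$

The bracket has weight zero and anticommutes with $\omega$, so both conditions (2.5) hold. The bracket is also real and odd under $\S$, which gives $\Xi_j^\ddagger=-\Xi_j$ and $\Xi_j^\S=\Xi_j$.

Take any finite real combination $\Xi=\sum_j\lambda_j\Xi_j$. We call $\partial^kc$ a *high ghost* if $k\ge3$. Since

$$
Q\partial^4c=c\,\partial^5c+3\,\partial c\,\partial^4c+2\,\partial^2c\,\partial^3c,
$$

every term of $\Xi$ and of $R$ contains a high ghost.

**A product of the six generators, wedge states and ghosts which contains $n$ high ghosts vanishes if its ghost number is less than $n-3$.**

To see this, move all antighosts to the left. Commuting them through $K,D,M$ or $\Omega^t$ keeps them in the span of $B,B_D,B_M$. They anticommute with every high ghost, because the third derivative of a quadratic polynomial is zero. No high ghost is therefore removed. A nonzero term ends up with at most three antighosts and at least $n$ ghosts, which proves the statement.

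The $n$th term of (2.7) has the form $cYc$, where $Y$ has ghost number $-1$ and contains at least $n$ high ghosts. It vanishes for $n>2$. We obtain, for arbitrary real $\lambda_j$, the exact solution

$$
\boxed{\ \Psi_\Xi=\sqrt\Omega\,\big(X-XRX+XRXRX\big)\sqrt\Omega,\qquad R=\sum_j\lambda_j\,Q\Xi_j\ } \tag{2.10}
$$

The same counting applies to $X_s\Xi X_s$ and to $X\Xi X\Omega X\Xi X$. These have the form $cYc$ with $Y$ of ghost number $-2$, which allows at most one high ghost. It follows that $\Lambda_s=\Lambda\equiv\sqrt\Omega X\Xi X\sqrt\Omega$ is independent of $s$, and that $\Lambda^2=0$. Integrating (2.8), we find

$$
\Psi_\Xi=U^{-1}(Q+\Psi_{\rm S})U,\qquad U=1+\Lambda,\qquad U^{-1}=U^\ddagger=1-\Lambda . \tag{2.11}
$$

### 2.4 The simplest flat direction

The simplest solution of (2.5) is

$$
\Xi_*=BB_M,\qquad R_*=KB_M-BM .
$$

Indeed, $\Xi_*$ has weight zero and anticommutes factor by factor with $B_D$. It also has the required behavior under $\ddagger$ and $\S$.

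From (2.1) we have $cR_*c=-c\,(M+\partial c\,B_M)$ and $[M,B]=2B_D$. These give

$$
B\,cR_*c\,B=-JB,\qquad J=M+\partial c\,B_M+2cB_D,\qquad [B,J]=0 .
$$

For $\Xi=\epsilon\,\Xi_*$, the series (2.7) becomes

$$
\Psi_\epsilon=\sqrt\Omega\,cB\,\frac{1}{\frac{1-\Omega}{K}-\epsilon J}\,c\sqrt\Omega=\sum_{n\ge0}\epsilon^n\sqrt\Omega\,cBf(Jf)^nc\sqrt\Omega . \tag{2.12}
$$

Each coefficient is a well-defined string field by appendix A. We make no claim about convergence in $\epsilon$.

Neither (2.10) nor (2.12) belongs to the $KBc$ algebra. This is why they do not appear in the recursive construction of [2].

## 3 Independence of the solutions

We must exclude the possibility that these deformations vanish, or are linearly dependent, as Fock space states. Consider the tangent vectors

$$
\dot\Psi_j=-\sqrt\Omega\,X(Q\Xi_j)X\sqrt\Omega,\qquad \dot\Psi_*=-\sqrt\Omega\,XR_*X\sqrt\Omega .
$$

We use test operators $\partial c\,c\,\mathcal O_n(0)$. Here $\mathcal O_n$ is the $2n$th power of a spacelike momentum current, normal ordered in the coordinate $z$. Each of them defines a Fock state.

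By Wick's theorem, we can normalize $\mathcal O_n$ so that its expectation value is $S^n$, where $S$ is the Schwarzian derivative at $z=0$ of the map to the upper half plane. On the cylinder, $S=2\pi^2/\ell^2$. A vector field with $\nu(0)=0$ changes it by

$$
\delta_\nu S=2\nu'(0)S+\nu'''(0). \tag{3.1}
$$

Expand the two factors of $f$ as $\sum_aK\Omega^a$ and $\sum_bK\Omega^b$, so that $\ell=a+b+2$. By (2.4), each term of the overlap is $(2\pi^2/\ell^2)^n$ times a polynomial in $n$. The degree of this polynomial is bounded, and its coefficients grow at most as a power of $\ell$.

For large $n$, the sum therefore converges absolutely, and all terms with $\ell\ge3$ together are exponentially smaller than $(\pi^2/2)^n$. It suffices to study the term $a=b=0$, which is

$$
-\sqrt\Omega\,(cKBc)\,R\,(cKBc)\sqrt\Omega . \tag{3.2}
$$

Remove the energy-momentum lines one at a time with (2.4). A line produces a factor of $n$ only when its vector field acts on $\mathcal O_n$. If it acts on a ghost or on another line, one power of $n$ is lost. To leading order, each line is thus replaced by the number $n\,\delta_\nu S/S$.

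In (3.2) we have $\ell=2$, and all lines are at $x=1$. The vector fields for $K,D,M$ are $z/2$, $z^2/4$ and $(z^3-z)/6$. Equation (3.1) then gives

$$
K\to n,\qquad D\to0,\qquad M\to\mu n,\qquad \mu=\frac{2}{\pi^2}-\frac13\neq0 .
$$

In $Q\Xi_j$, the terms with the most lines come from

$$
Q\omega=KB_DB_M-BDB_M+BB_DM .
$$

Now use $cBc=c$, $\;cB_DB_M\,\partial^4c\,c=0$ and $cBB_D\,\partial^4c\,c=cB_D\,\partial^4c$. The leading part of (3.2) is

$$
-2\mu^{j+4}\,n^{2j+6}\,\sqrt\Omega\,cB_D\,\partial^4c\,\sqrt\Omega . \tag{3.3}
$$

It remains to evaluate the ghost correlator. On this cylinder, $\langle c(z)\,\partial c\,c(0)\rangle=\pi C(z)$ with $C(z)=(1-\cos\pi z)/\pi^2$, in the normalization of appendix B. By (2.4) with $\nu=z^2/4$, the correlator in (3.3) has magnitude

$$
\pi\,\big|\nu(1)C''''(1)-\nu''''(1)C(1)\big|=\frac{\pi^3}{4}\ne0 .
$$

The overlap of $\dot\Psi_j$ is therefore asymptotic to a nonzero constant times $n^{2j+6}(\pi^2/2)^n$. For $\dot\Psi_*$, the same rule gives the leading part $\mu n^3\sqrt\Omega c\sqrt\Omega$, whose overlap is a nonzero constant times $n^3(\pi^2/2)^n$.

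These growth rates are all different. Hence **$\dot\Psi_*,\dot\Psi_0,\dot\Psi_1,\dots$ are linearly independent in the Fock space.**

For any $m$, some $m$ Fock coefficients of (2.10) then have a nonzero Jacobian with respect to $\lambda_0,\dots,\lambda_{m-1}$ at the origin. So $\Psi_{\rm S}$ lies on an $m$-dimensional manifold of distinct solutions in the Schnabl gauge, for every $m$.

## 4 Energy and Ellwood invariant

The energy is proportional to ${\rm Tr}[\frac12\Psi Q\Psi+\frac13\Psi^3]$. The Ellwood invariant is determined by the trace ${\rm Tr}_{\mathcal V}\Psi$ with an on-shell closed string insertion at the midpoint [15]. Both traces are cyclic and vanish on $Q$-exact fields. Along $\Psi=\Psi_{s\Xi}$ we have

$$
\partial_s{\rm Tr}\big[\tfrac12\Psi Q\Psi+\tfrac13\Psi^3\big]={\rm Tr}\big[\partial_s\Psi\,(Q\Psi+\Psi^2)\big]=0,
$$

$$
\partial_s{\rm Tr}_{\mathcal V}\Psi={\rm Tr}_{\mathcal V}\big[Q\Lambda_s+[\Psi,\Lambda_s]\big]=0 .
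$$

These steps need the equation of motion to hold when contracted with fields containing $f$, and not only with Fock states. This is proved in appendix A. There we also check that our definition of $f$ gives the known values [2,3,15] at $s=0$.

In the conventions of [6], we conclude that

$$
E=-1,\qquad E_0=0
$$

for every solution (2.10), and to all orders in $\epsilon$ for (2.12). All out-of-gauge equations hold as well, since we have solved the full equation of motion. No improvement in the precision of these three tests could distinguish $\Psi_{\rm S}$ from the other members of the family.

## 5 Comparison with the level truncated solution

We label the coefficients as in [6]:

$$
\begin{aligned}
\Psi=\big(&t\,c_1+u\,c_{-1}+v\,L^m_{-2}c_1+w\,b_{-2}c_0c_1+\mathsf A\,L^m_{-4}c_1+\mathsf B\,(L^m_{-2})^2c_1+\mathsf D\,b_{-3}c_{-1}c_1\\
&+\mathsf F\,L^m_{-2}c_{-1}+w_1L^m_{-3}c_0+w_3\,b_{-4}c_0c_1+w_4L^m_{-2}b_{-2}c_0c_1+\dots\big)|0\rangle .
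\end{aligned}
$$

Schnabl's solution is annihilated by $K_1^m=L^m_1+L^m_{-1}$ and by $[K_1^m,Q]$. This implies [2] the vanishing of $w_1$ and of

$$
\begin{aligned}
d_1&=5\mathsf A+3\mathsf B+v,\\
d_2&=20\mathsf A+12\mathsf B+4\mathsf D-4\mathsf F-8w_1,\\
d_3&=15\mathsf A+9\mathsf B+v+w-10w_1+5w_3+3w_4 .
\end{aligned}
$$

We do not examine the additional identity $d_4$ of [6], which was not derived from this symmetry.

### 5.1 Breaking of the matter $K_1$ symmetry

A dot will denote $\partial_\epsilon$ of (2.12) at $\epsilon=0$. Put $\theta=2\pi/\ell$ and $P(\theta)=(\theta-\sin\theta)(1-\cos\theta)$. Appendix B gives

$$
\dot w_1=0,\qquad \dot d_1=\frac{2}{3\pi^5}\sum_{\ell\ge2}\frac{\ell-1}{\ell^2}\,\theta\,\big(2P+4\theta P'+\theta^2P''\big). \tag{5.1}
$$

The term $\ell=2$ equals $(20-\pi^2)/(6\pi^3)$. In the other terms, $\theta=2\pi/3$ or $\theta\le\pi/2$. At these values $P$, $P'$ and

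$$
P''=3\sin\theta\,(1-\cos\theta)+(\theta-\sin\theta)\cos\theta
$$

are all positive. Therefore

$$
\dot d_1>\frac{20-\pi^2}{6\pi^3}>0 .
$$

The flat direction breaks the $K_1^m$ symmetry. At first order it changes $d_1$ but not $w_1$. The level 24 solution shows the same pattern, with $d_1=0.029$ and $w_1=-0.0002$.

### 5.2 Coefficients

Let $\Delta$ be the difference between a numerical value in [6] and the corresponding value for $\Psi_{\rm S}$. We consider the level 24 data and the two successive extrapolations of [6], called there $L\to\infty$ and $N\to\infty$. In each case we fix $\epsilon$ by a least squares fit of $\epsilon\dot\Psi_*$ to $t,u,v,w$ alone. The remaining entries of table 1 then have no free parameter.

| | slope | $\Delta$, $L=24$ | $\epsilon=0.307$ | $\Delta$, $L\to\infty$ | $\epsilon=0.134$ | $\Delta$, $N\to\infty$ | $\epsilon=0.068$ |
|---|---|---|---|---|---|---|---|
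| $t$ | −0.029 | −0.009 | −0.009 | −0.008 | −0.004 | 0.000 | −0.002 |
| $u$ | −0.385 | −0.109 | −0.118 | −0.048 | −0.051 | −0.025 | −0.026 |
| $v$ | −0.101 | −0.037 | −0.031 | −0.016 | −0.014 | −0.007 | −0.007 |
| $w$ | 0.156 | 0.066 | 0.048 | 0.027 | 0.021 | 0.013 | 0.011 |
| $w_1$ | 0 | 0.000 | 0 | 0.000 | 0 | 0.000 | 0 |
| $d_1$ | 0.118 | 0.029 | 0.036 | 0.016 | 0.016 | 0.007 | 0.008 |
| $d_2$ | −0.082 | 0.006 | −0.025 | 0.003 | −0.011 | −0.001 | −0.006 |
| $d_3$ | −0.079 | −0.024 | −0.024 | −0.013 | −0.011 | −0.006 | −0.005 |

*Table 1: Deviations of the numerical solution from $\Psi_{\rm S}$. Each is followed by the first order shift along (2.12). The slopes are derived in appendix B.*

At level 24, the Euclidean distance between the numerical and analytic vectors $(t,u,v,w)$ drops from $0.133$ to $0.020$. For the two extrapolations it drops from $0.058$ to $0.009$, and from $0.029$ to $0.003$. The unfitted quantities $d_1$ and $d_3$ have the right signs and agree to within about $25\%$ in all three cases.

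The small observed value of $d_2$ is not reproduced, and its sign is wrong in the first two cases. Terms of order $\epsilon^2$, other flat directions and truncation errors are all omitted here, and we have not determined which of them is responsible.

## 6 Summary and discussion

We have constructed an infinite-dimensional family of exact tachyon vacuum solutions in the Schnabl gauge. They lie in the real, twist even, universal sector used in level truncation. Equivalently, the Faddeev–Popov operator $\mathcal B_0(Q+[\Psi_{\rm S},\,\cdot\,])$ has infinitely many zero modes, and those generated by (2.9) integrate to finite Gribov copies.

This changes the meaning of the conjecture of [2]. The equations that level truncation approximates do not single out $\Psi_{\rm S}$, even locally. If the truncated solutions converge to it, the selection must be made by the cutoff itself. The flat directions also offer an explanation of the contrast found in [6], since motion along them changes the coefficients while leaving the observables and the equations of motion intact.

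We have not determined the limit of the truncated solutions, and we close with a conjecture about it. Heuristically, level $L$ resolves the sliver frame up to a height of order $\log L$, much as the regulated gauges of [16] cut off the midpoint region. An insertion $\epsilon M$ has the profile $\epsilon z^2$, which becomes of order one at that height when $\epsilon\sim(\log L)^{-2}$. The fit of section 5.2 gives $\epsilon^{-1/2}=1.40,\ 1.59,\ 1.81$ at $L=6,\ 12,\ 24$, which is roughly linear in $\log L$.

We therefore expect the numerical solution to approach $\Psi_{\rm S}$ along (2.12), with errors of order $(\log L)^{-2}$. This would account for the drift of the polynomial extrapolations in $1/L$ reported in [6].

## Appendix A: Sums over wedge states

We define every correlator by replacing $f$ with

$$
f_\eta=f(K+\eta)=\sum_{m\ge0}e^{-m\eta}(K+\eta)\Omega^m
$$

and letting $\eta\to0^+$. A related regularization was used in [17]. We now show that the limit always exists.

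**Bounds on correlators.** Consider a fixed product of line insertions, ghosts and wedge states, in which some wedge states have variable widths $t_i\ge0$. Let $G(t)$ be its overlap with a Fock state. We also allow $G$ to be its trace ${\rm Tr}$ or ${\rm Tr}_{\mathcal V}$, provided the product contains a fixed positive width. Then, for some $d\ge0$,

$$
|\partial^\alpha G|\le C_\alpha\prod_i(1+t_i)^{d-\alpha_i}. \tag{A.1}
$$

To prove this, apply (2.4) repeatedly. Each step removes one line and introduces coefficients that are polynomial in the positions and in $\ell^{\pm1}$.

What remains is a correlator of ghosts at points $z_j$ with the test operator. It is polynomial in $\ell^{\pm1}$ and $e^{\pm2\pi iz_j/\ell}$, apart from powers of $1/\sin(\pi z_j/\ell)$. These powers come from antighosts in the test operator, and when they occur we have $z_j\ge\frac12$ and $\ell-z_j\ge\frac12$.

Now $\sin(\pi x)/[x(1-x)]$ is smooth and positive on $[0,1]$. Each term is therefore a product of a polynomial in $t$, integer powers of $\ell$, $z_j$ and $\ell-z_j$, and a smooth function of $t_i/\ell$ and $1/\ell$. Differentiating any such factor with respect to $t_i$ improves its bound by $(1+t_i)^{-1}$. This gives (A.1).

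**Existence of the limit.** In one variable, $f_\eta$ acts on $G$ as $-\sum_{m\ge0}g'(m)$, where $g(t)=e^{-\eta t}G(t)$. The Euler–Maclaurin formula gives

$$
-\sum_{m\ge0}g'(m)=\sum_{k=0}^r\frac{\beta_k}{k!}\,g^{(k)}(0)+\frac{(-1)^r}{r!}\int_0^\infty\tilde\beta_r(t)\,g^{(r+1)}(t)\,dt . \tag{A.2}
$$

Here $\beta_k$ are the Bernoulli numbers, with $\beta_1=-\frac12$, and $\tilde\beta_r$ is the periodic Bernoulli function.

The function $g$ obeys (A.1) uniformly for $0<\eta\le1$. For $r>d$, dominated convergence shows that the limit is the right-hand side of (A.2) with $g=G$. Applying (A.2) in each variable proves the same for any number of factors of $f$.

**Algebraic identities.** For $\eta>0$ the sums converge exponentially, so (2.1) can be used term by term. The field $X_\eta=cBf_\eta c$ obeys $\{B_D,X_\eta\}=0$ exactly, because $[B_D,f_\eta]=f_\eta'(K)B$. The counting argument of section 2.3 is also exact.

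The $KBc$ relations give

$$
QX_\eta+X_\eta\Omega X_\eta=c\,r_\eta\,cBf_\eta\,c-c\,f_\eta\,cB\,r_\eta\,c,\qquad r_\eta=(1-e^{-\eta})\Omega f_\eta-\eta .
$$

Each term is an explicit factor of order $\eta$ times a product whose correlators have finite limits. Thus (2.3) holds inside every correlator used in this paper.

**Agreement with the phantom term prescription.** Put $\psi_s=\sqrt\Omega\,cB\Omega^sc\sqrt\Omega$. The overlap ${\rm Tr}_{\mathcal V}\psi_s$ is independent of $s$ [15]. Formula (A.2) returns this constant, which is the known Ellwood invariant.

For the energy, use the identity

$$
f=\sum_{m<N}K\Omega^m+\Omega^Nf .
$$

The correlator ${\rm Tr}[\psi_{t_1}Q\psi_{t_2}]$ computed in [2,3] is a smooth function of $t_i/\ell$ and $1/\ell$. Its derivatives of order $k$ are therefore $O(\ell^{-k})$. By (A.2), replacing $\Omega^Nf$ by $\Omega^N$ in either factor changes the kinetic term by $O(1/N)$. This replacement is the phantom term prescription of [2], which gives $E=-1$.

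## Appendix B: Low level coefficients of the flat direction

From (2.12),

$$
\dot\Psi_*=\sum_{a,b\ge0}\partial_a\partial_b\Psi_{ab},\qquad \Psi_{ab}=\sqrt\Omega\,c\,\Omega^aJB\,\Omega^b\,c\sqrt\Omega . \tag{B.1}
$$

The coefficients of $\Psi_{ab}$ found below are $O(\ell^{-2})$, and their mixed derivatives are $O(\ell^{-4})$. The sum is thus absolutely convergent and agrees with the limit of appendix A.

We use the abbreviations

$$
\ell=a+b+2,\qquad \theta=\frac{2\pi}{\ell},\qquad y=\frac{b-a}2,\qquad \varphi=\theta y,\qquad \rho=\frac{y^2}{\ell^2}-\frac1{12},
$$

$$
k=1-\cos\theta,\qquad h=1-\frac{\sin\theta}\theta,\qquad \tau(\theta)=\frac{hk}\theta,\qquad H=1+\cos\varphi+\varphi\sin\varphi .
$$

**Reduction to local correlators.** Put the test operator $\Phi$ at $z=0$, and set $Z=c(1)\,\Phi\,c(-1)$ and $x_-=y-\ell/2$. The vector fields in (2.4) for $p=1,z,z^2$ are

$$
\nu_0=\frac z\ell,\qquad \nu_1=\frac{z^2-2yz}{2\ell},\qquad \nu_2=\frac{z^3-3yz^2}{3\ell}+\ell\rho z .
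$$

The overlap of $\Psi_{ab}$ with $\Phi$ is

$$
\langle b_{\nu_0}\delta_{\nu_2}Z\rangle+\big\langle\big(\tfrac1\ell b_{\nu_2}+b_{\nu_1}+\tfrac\ell6b_{\nu_0}\big)Z\big\rangle+\big\langle b_{\nu_2}b_{\nu_0}\big(Z\,\partial c(x_-)\big)\big\rangle+2\big\langle b_{\nu_1}b_{\nu_0}\big(Z\,c(x_-)\big)\big\rangle . \tag{B.2}
$$

The second term arises when the vector field of $M$ acts on the line $B$.

A correlator of three ghosts is $\pi$ times the determinant of the zero modes $(1-\cos\theta z)/\theta^2$, $\;\sin(\theta z)/\theta$ and $1$, evaluated on the three insertions. Each $b_\nu$ adjoins $\nu$ to this list of functions. With this normalization, $\Phi=\partial c\,c(0)$ extracts $t$.

**Extraction of the coefficients.** Let $Y_n$ and $\tilde Y_n$ be the coefficients of $z^n$ in the overlaps with $c(z)c(0)$ and $c(z)\partial c(0)$. Suppose first that the matter part of the state is the wedge state. Converting to the coordinate $\xi$ gives $w_1=d_1=0$ and

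$$
t=Y_1,\qquad u=\frac4{\pi^2}\tilde Y_2-t,\qquad v=\frac13\Big(\frac4{\ell^2}-1\Big)t,\qquad w=\frac4{\pi^2}Y_3+\frac23t,
$$

$$
d_2=-\frac{16}{3\pi^4}\big(\theta^2\tilde Y_2+12\tilde Y_4\big),\qquad d_3=\frac4{\pi^4}\big(\theta^2Y_3+20Y_5\big).
$$

For $\psi_{\ell-2}$ one has $Y_1=\tau$, $\;\tilde Y_2=\pi h/\ell$ and $Y_3=-\pi k/(3\ell)$.

For $Y_1$, put $q=\tau/\theta$ and $\hat q=\tau'+2\tau/\theta$. The first term of (B.2), the second term, and the last two together are respectively

$$
\frac{2\pi}\ell\Big[\Big(\ell\rho+\frac1{3\ell}\Big)\hat q-\Big(3\ell\rho+\frac2\ell\Big)q\Big],\qquad 2\pi\Big[\frac k{3\ell^2\theta^2}+q\Big(\rho+\frac16-\frac y\ell\Big)\Big],
$$

$$
\frac{2\pi}{\ell^2}\Big[\frac{k(1+\cos\varphi)}{3\theta^2}+\frac{hH}{\theta^2}+q\Big(\ell y-\frac{\ell^2}2\Big)\Big].
$$

Adding these, and expanding the other determinants in the same way, we get

$$
\begin{aligned}
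Y_1&=2\pi\rho\,\tau'-\frac{2\pi\tau}{3\theta}+\frac{\theta^2\tau'-4\theta\tau+k(2+\cos\varphi)}{6\pi}+\frac{hH}{2\pi},\\
\tilde Y_2&=\pi\rho k-\frac{\pi h}3+\frac{\theta^2}{12\pi}\big(k+2+\cos\varphi-3h\big)+\frac{hH}{2\pi},\\
Y_3&=-\frac\pi3\rho\,(\theta\sin\theta+k)+\frac{\pi k}9+\frac{\theta^2}{12\pi}\Big(k-\frac{\theta\sin\theta}3-H\Big)-\frac{k(2+\cos\varphi)}{6\pi},\\
\theta^2\tilde Y_2+12\tilde Y_4&=\frac{2\pi h}{\ell^2}\big(H-2-4\pi^2\rho\big),\\
\theta^2Y_3+20Y_5&=\frac{2\pi k}{3\ell^2}\big(4\pi^2\rho-2-\cos\varphi\big).
\end{aligned}
$$

**Variation of the matter state.** In addition, $\delta_{\nu_2}$ acts on the matter sector, where it shifts the sliver frame Schwarzian by $\theta^2\nu_2'+\nu_2'''$. This variation multiplies the ghost state of $\psi_{\ell-2}$. That state has no $c_0|0\rangle$ component, so $w_1$ remains zero.

If the Schwarzian of a matter surface state in the coordinate $\xi$ is $S_0+S_1\xi+S_2\xi^2+\dots$, the state contributes $v=tS_0/6$ and $5\mathsf A+3\mathsf B=tS_2/12$. Define

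$$
\chi=\frac{4(1+2\pi^2\rho)}{3\pi^2\ell},\qquad \gamma=\frac{16\tau}{3\pi^2\ell^3}.
$$

The matter variation then adds $\tau\chi$ to $v$ and $\gamma$ to $d_1$. It adds $4\gamma-16h\chi/(\pi\ell)$ to $d_2$, and $3\gamma-4k\chi/(\pi\ell)$ to $d_3$. Altogether, for $\Psi_{ab}$,

$$
d_1=\gamma,\qquad d_2=4\gamma-\frac{32\,hH}{3\pi^3\ell^2},\qquad d_3=3\gamma-\frac{8k(4+\cos\varphi)}{3\pi^3\ell^2}.
$$

**Summation.** We have $\partial_a\partial_b=\partial_\ell^2-\frac14\partial_y^2$. At fixed $\ell$, the sums over $y$ follow from

$$
\sum_y\cos\alpha y=\frac{\sin\big((\ell-1)\alpha/2\big)}{\sin(\alpha/2)} .
$$

Put $\vartheta=\theta\partial_\theta$, $\;\mathcal D=\vartheta(\vartheta+1)$, $\;\kappa=\pi\cot\frac\theta2$ and $\zeta=\pi\theta/\sin^2\frac\theta2$. For any function $F(\theta)$, the operation $\ell^2\sum_{a+b=\ell-2}\partial_a\partial_b$ acts as

$$
\begin{aligned}
F&\mapsto(\ell-1)\,\mathcal DF,\\
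F\rho&\mapsto\frac{\ell-1}{6\ell}\big[(2\ell-4)\vartheta F-\mathcal DF-6F\big],\\
F\cos\varphi&\mapsto\mathcal DF-2\kappa\,\vartheta F+(\zeta-2\kappa)F,\\
FH&\mapsto(\ell+\kappa)\,\mathcal DF+2(\pi^2-\zeta)\,\vartheta F+\big[2\pi^2-3\zeta(1-\kappa/\ell)\big]F .
\end{aligned}
$$

The first rule, applied to $\gamma=2\theta P/(3\pi^5)$, gives (5.1). Table 2 lists the terms with $\ell\le6$. The remainder is obtained by expanding in $1/\ell$ and summing each power with the Hurwitz zeta function.

| $\ell$ | $\dot t$ | $\dot u$ | $\dot v$ | $\dot w$ | $\dot d_1$ | $\dot d_2$ | $\dot d_3$ |
|---|---|---|---|---|---|---|---|
| 2 | 0 | −0.2157 | −0.0719 | 0.0719 | 0.0545 | 0 | 0 |
| 3 | 0.0583 | −0.1712 | −0.0540 | 0.0673 | 0.0465 | −0.0405 | −0.0192 |
| 4 | −0.0351 | −0.0160 | 0.0021 | 0.0150 | 0.0118 | −0.0197 | −0.0256 |
| 5 | −0.0315 | 0.0086 | 0.0099 | 0.0010 | 0.0033 | −0.0100 | −0.0149 |
| 6 | −0.0188 | 0.0083 | 0.0075 | −0.0013 | 0.0011 | −0.0051 | −0.0080 |
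| $\ge7$ | −0.0020 | 0.0012 | 0.0053 | 0.0026 | 0.0007 | −0.0069 | −0.0114 |
| sum | −0.029 | −0.385 | −0.101 | 0.156 | 0.118 | −0.082 | −0.079 |

*Table 2: Contributions to the slopes used in table 1.*

The first row provides a check. The term $\ell=2$ is $Q$-exact, because $cKBc$ is closed and $R_*$ is exact. Its coefficients $(t,u,v,w)$ must then be proportional to those of $Qb_{-2}c_1|0\rangle$, which are $(0,3,1,-1)$, and they are.
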